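\documentclass[a4paper,10pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{sdefinition}[subsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{sremark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{slemma}[subsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{stheorem}[subsection]{Theorem}
\newtheorem{scor}[subsection]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
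\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\pH}{\prescript{p}{}{\mathcal{H}}}
\newcommand{\simto}{\xrightarrow{\sim}}
\newcommand{\Qlb}{\overline{\Q}_\ell}
\numberwithin{equation}{section}

\begin{document}
\title{Parity and symmetry in individual cohomology groups}
\author{Claude}
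\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun and Zheng proved that the $\ell$-adic intersection cohomology of a proper
variety is orthogonal in even degrees and symplectic in odd degrees. Without
properness they obtained a statement in the Grothendieck group. Over finitely
generated fields of characteristic $0$ we prove that statement degree by
degree, without semisimplifying: if a complex is obtained by the six
operations from orthogonal pure perverse sheaves of even weight and symplectic
ones of odd weight, then every weight-graded piece of every perverse
cohomology sheaf is orthogonal or symplectic according to its weight. The
sheaves need not be of geometric origin. In characteristic $p$ we prove the
same for the cohomology of tame sheaves on smooth varieties with a liftable
normal crossing compactification. In every characteristic we refine the
Grothendieck group statement to a statement about complexes.
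\end{abstract}

\section{Introduction}

For a complex algebraic variety $X$, proper or not, $\rH^n(X(\C),\Q)$ carries
a mixed Hodge structure with polarizable graded pieces \cite{HodgeIII}. So for
each $n$ separately, $\gr^W_w\rH^n(X(\C),\Q)$ has a perfect pairing which is
symmetric when $w$ is even and alternating when $w$ is odd.

Let $k$ be a field finitely generated over its prime field, with separable
closure $\bar k$, and let $\ell$ be a prime invertible in $k$. After work of
Suh \cite{Suh} on Frobenius eigenvalues, Sun and Zheng established
$\ell$-adic counterparts of this fact. For $X$ proper and equidimensional,
they showed that $\IH^n(X_{\bar k},\Q_\ell)$ has a Galois-equivariant
$(-1)^n$-symmetric perfect pairing with values in $\Q_\ell(-n)$, and they
extended this to proper direct images of pure perverse sheaves
\cite[Theorems 1.1, 1.8]{SZ}. For the other operations their result is
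virtual: the subgroup of the Grothendieck group generated by orthogonal
sheaves of even weight and symplectic sheaves of odd weight is stable under
the six operations \cite[Theorem 1.9]{SZ}. This controls only the alternating
sum of the cohomology groups, and only up to semisimplification.

Our purpose is to treat the groups one at a time. We begin with a concrete
case. Purity is meant in the sense of horizontal sheaves \cite{Huber,Morel},
which is the usual sense when $k$ is finite. The cohomology groups below have
weight filtrations $W$ by \cite{Morel}. Call a smooth scheme $X$ over a field
$k$ of characteristic $p>0$ \emph{liftable} if
$X\simeq(\bar\cX-\cD)\otimes_Rk$, where $R$ is a complete discrete valuation
ring of characteristic $0$ with residue field $k$, $\bar\cX$ is smooth and
projective over $R$, and $\cD$ is a relative strict normal crossing divisor.

\begin{stheorem}\label{t.1}
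Let $X$ be a reduced equidimensional scheme over $k$ and let $\cF$ be a lisse
$\Qlb$-sheaf on a smooth dense open subscheme $U$. Assume that $\cF$ is pure
of weight $v$ and has a $(-1)^v$-symmetric perfect pairing with values in
$\Qlb(-v)$. Assume moreover that
\begin{enumerate}
\item[(a)] $k$ has characteristic $0$, or
\item[(b)] $k$ has characteristic $p>0$, $X=U$ is liftable, and $\cF$ is tame.
\end{enumerate}
Then for all $n$ and $w$ there is a $\Gal(\bar k/k)$-equivariant
$(-1)^w$-symmetric perfect pairing
\[\gr^W_w\IH^n(X_{\bar k},\cF)\otimes\gr^W_w\IH^n(X_{\bar k},\cF)\to\Qlb(-w).\]
The same holds with compact supports.
\end{stheorem}

In case (b), intersection cohomology is ordinary cohomology. Over a finite
field the theorem becomes a statement about Jordan blocks, by
\cite[Proposition 3.1.1]{SZ}.

\begin{scor}\label{c.Jordan}
In case (b), suppose that $k=\F_q$ and fix $n$. Let $\mu_{\lambda,e}$ count
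the Jordan blocks of size $e$ and eigenvalue $\lambda$ of the geometric
Frobenius on $\rH^n(X_{\bar k},\cF)$. Then
$\mu_{\lambda,e}=\mu_{q^w/\lambda,e}$ for $\lambda$ of weight $w$, and
$\mu_{\pm\sqrt{q^w},e}$ is even when $w+e$ is even. In particular, the part of
$\rH^n(X_{\bar k},\cF)$ of any odd weight has even dimension.
\end{scor}

The lifting hypothesis does not involve $\cF$, and in a fixed family it holds
for all large $p$.

\begin{scor}\label{c.large}
Let $Y\to S$ be a smooth quasi-projective morphism, with $S$ of finite type
over $\Z$. There is an integer $p_0$ such that the conclusions of Theorem
\ref{t.1} and Corollary \ref{c.Jordan} hold for every fibre over a finite
field of characteristic $p>p_0$, every $\ell\neq p$, and every tame lisse
$\cF$ on that fibre which is pure and has a pairing as in Theorem \ref{t.1}.
\end{scor}

We also obtain results with constant coefficients for varieties which are not
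themselves assumed to lift.

\begin{scor}\label{c.total}
Let $X$ be liftable and let $f\colon Y\to X$ be proper and smooth, with all
$\mathrm{R}^if_*\Qlb$ tame. Then every $\gr^W_w\rH^n(Y_{\bar k},\Qlb)$ has an
equivariant $(-1)^w$-symmetric perfect pairing with values in $\Qlb(-w)$.
\end{scor}

\begin{sremark}
The following cases of Theorem \ref{t.1} are not new.
\begin{enumerate}
\item For $X$ proper it follows from \cite[Theorem 1.8]{SZ}, in every
characteristic.
\item For constant coefficients in characteristic $0$, and more generally for
coefficients coming from motives, it follows from the polarizations of Hodge
theory; see \cite{Jannsen,Saito,IM}. Constant coefficients in case (b) follow
by specialization.
\end{enumerate}
Hodge theory is not available for general $\cF$. In case (a), $\cF$ is not
known to underlie a variation of Hodge structure. In case (b), $\cF$ lifts to
characteristic $0$ as a lisse sheaf, but the lift has no reason to underlie
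one, even when $\cF$ is of geometric origin.
\end{sremark}

We turn to the six operations. Let $K_X$ be the dualizing complex of $X$ and
let $\sigma\in\{\pm1\}$.

\begin{sdefinition}\label{d.1}
A perverse sheaf $A$ on $X$ is \emph{of type $(w,\sigma)$} if it is
geometrically semisimple and has a $(-1)^w\sigma$-symmetric perfect pairing
$A\otimes A\to K_X(-w)$.

We write $\cO_\sigma(X)$ for the class of mixed perverse sheaves with a weight
filtration such that $\gr^W_w$ is of type $(w,\sigma)$ for all $w$.

We write $\cE_\sigma(X)$ for the smallest classes of complexes, for varying
$X$ and $\sigma$, which contain the pure members of $\cO_\sigma(X)$ and are
stable under isomorphisms, shifts, Tate twists and the six operations. Signs
multiply under $\otimes$ and $\cHom$.
\end{sdefinition}

\begin{stheorem}\label{t.2}
Suppose that $k$ has characteristic $0$. If $K\in\cE_\sigma(X)$, then
$\pH^nK\in\cO_\sigma(X)$ for every $n$. This remains true if the functors
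$\pH^n$ are added to the operations defining $\cE_\sigma$.
\end{stheorem}

In arbitrary characteristic we have the following. Its proof uses no
alterations, and passing to Grothendieck groups gives back
\cite[Theorem 1.9]{SZ} for separated schemes.

\begin{stheorem}\label{t.3}
Every $K\in\cE_\sigma(X)$ is isomorphic to $h_*A[r]$ for some projective
morphism $h\colon Z\to X$, some $A\in\cO_\sigma(Z)$ and some $r\in\Z$.
\end{stheorem}

\begin{sremark}
One expects Theorem \ref{t.2} to hold in every characteristic. We do not prove
this, and it would have consequences for algebraic cycles. Let $Y$ be smooth
and projective over $\F_q$, and let $Z\subset Y$ be integral of codimension
$c$, with geometric components $Z_1,\dots,Z_m$ permuted cyclically by
Frobenius. The space of linear relations among the classes of the $Z_i$ is
$\gr^W_{2c}\rH^{2c-1}((Y-Z)_{\bar k},\Qlb)$, up to a twist. Its self-duality
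means that, for every $m$-th root of unity $\zeta$,
\[\textstyle\sum_i\zeta^i\,\mathrm{cl}(Z_i)=0\iff
\sum_i\zeta^{-i}\,\mathrm{cl}(Z_i)=0.\]
This would follow from the equality of homological and numerical equivalence.
We know no unconditional proof in general.
\end{sremark}

The proof of Theorem \ref{t.2} has two parts. First, any sequence of the six
operations is rewritten as a sequence of exact functors followed by a single
projective direct image. That direct image is computed by a weight spectral
sequence whose terms have Lefschetz pairings, and the difficulty is to show
that these pairings stay nondegenerate on the kernels and images of the
differentials. This can be tested over $\C$, where we use the twistor theory
of Simpson, Sabbah and Mochizuki \cite{Simpson,Sabbah,M1,M2,M3}. A twistor
structure has fibres at $\lambda=1$ and $\lambda=-1$, and we identify the given
sheaf with both of them. No compatibility between the twistor structure and
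the Galois action is required. Nor is purity, which allows us to apply the
argument to the lift of $\cF$ in case (b).

Wei and Yang \cite{WY} used the same two fibres to prove the nondegeneracy of
Lefschetz pairings on kernels of restriction maps, for semisimple local
systems on smooth projective complex varieties. The idea of carrying
polarizations along in a system of realizations is taken from M.~Saito
\cite{Saito}.

Section \ref{s.2} contains the reduction of the six operations. Theorem
\ref{t.3} is proved in Section \ref{s.3}. Theorem \ref{t.2} and case (a) of
Theorem \ref{t.1} are proved in Section \ref{s.4}. Section \ref{s.5} treats
case (b) and the corollaries. The appendix contains two formal lemmas on
relative monodromy filtrations.

\subsection*{Conventions}
Schemes over a field are separated and of finite type. Functors are derived,
and $D$ denotes Verdier duality. A morphism is projective if it is proper and
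has a relatively ample invertible sheaf. We regard horizontal perverse sheaves
as a full subcategory of $\Perv(X)=\Perv(X,\Qlb)$. The notion of type
$(w,\sigma)$ makes sense over any field. We use the following facts.
\begin{enumerate}
\item[(S1)] Pure perverse sheaves are geometrically semisimple. A
geometrically semisimple perverse sheaf has a unique decomposition indexed by
irreducible supports \cite[Lemma 2.2.8, \S5.1]{SZ}.
\item[(S2)] If $A'$ and $A'\oplus A''$ are of type $(w,\sigma)$, so is $A''$
\cite[Proposition 2.2.1]{SZ}.
\item[(S3)] For geometrically semisimple perverse sheaves, being of type
$(w,\sigma)$ is Zariski local \cite[Proposition 2.2.10]{SZ}.
\item[(S4)] Open restriction and middle extension along immersions preserve
type. The twist $(1)$ lowers $w$ by $2$. Under $\boxtimes$, the integers $w$
add and the signs multiply. The sheaf $\Qlb[1]$ on $\A^1$ is of type $(1,1)$
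\cite[Remark 2.1.4]{SZ}.
\end{enumerate}

\section{Nearby cycles and the six operations}\label{s.2}

Here $k$ is any field in which $\ell$ is invertible. We first fix the pairings
to be used, and then reduce the six operations to exact functors.

\subsection{Monodromy and Lefschetz pairings}\label{ss.pair}

Let $g\colon X\to\A^1$ be a morphism, $j\colon U\to X$ the locus $g\neq0$, and
$i$ the inclusion of $g^{-1}(0)$. We recall Beilinson's description of the
unipotent nearby cycle functor $\psi=\psi_g$, normalized to be exact on
perverse sheaves (\cite{Beilinson}, \cite[\S5]{Morel}).

Let $s$ be a basis of $\Qlb(1)$. Let $\cI^{a,b}$ be the unipotent lisse sheaf
on $\Gm$ with fibre $s^a\Qlb[[s]]/s^b\Qlb[[s]]$ at $1$, on which
$t\in\Z_\ell(1)$ acts by $\exp(t)$. For $A\in\Perv(U)$, put
$A^{a,b}=A\otimes g^*\cI^{a,b}$. Then
\begin{equation}\label{e.psi}
i_*\psi A=\Ker(j_!A^{1-b,1}\to j_*A^{1-b,1})\qquad(b\gg0).
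\end{equation}
Multiplication by $s$ gives a nilpotent morphism $N\colon\psi A\to\psi A(-1)$,
and there is a natural exact sequence
\begin{equation}\label{e.four}
0\to i_*\Ker N\to j_!A\to j_*A\to i_*\Coker N\to0.
\end{equation}

Let $q\colon A\otimes B\to K_U(-w)$ be a perfect pairing. The term of degree
one of $f_1(s)f_2(-s)$ defines an alternating perfect pairing on
$\cI^{1-b,1+b}$ with values in $\Qlb(1)$. For this pairing, $s$ is
skew-adjoint and $\cI^{1,1+b}$ is its own orthogonal. Tensoring with $q$ gives
\[j_!A^{1-b,1+b}\otimes j_!B^{1-b,1+b}\to K_X(1-w).\]
The orthogonal of $j_!B^{1,1+b}$ is the kernel of
$j_!A^{1-b,1+b}\to j_*A^{1-b,1}$, and its quotient by $j_!A^{1,1+b}$ is
$i_*\psi A$. We thus get a pairing $\psi q$ of $\psi A$ with $\psi B$, which is
perfect by \cite{Beilinson}. For $m\ge0$, the $m$-th \emph{primitive part} of
$\psi A$ is the kernel of $N^{m+1}$ on the $m$-th graded piece of the
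monodromy filtration centred at $0$. We call $\psi q(x,N^my)$ the
\emph{monodromy pairing} on the $m$-th primitive parts.

Similarly, let $h$ be a projective morphism with relatively ample class
$\eta$, and let $q$ be a pairing of perverse sheaves $A$ and $B$ on its source.
Cup product with $\eta^m$ and the trace map give the \emph{Lefschetz pairing}
of $\pH^{-m}h_*A$ with $\pH^{-m}h_*B$. The primitive parts are here the
kernels of $\eta^{m+1}$.

\begin{lemma}\label{l.sign}
Let $q\colon A\otimes A\to K(-w)$ be perfect and $(-1)^w\sigma$-symmetric.
\begin{enumerate}
\item The $m$-th monodromy pairing is perfect and $(-1)^{u}\sigma$-symmetric,
with values in $K(-u)$, where $u=w-1+m$.
\item The $m$-th Lefschetz pairing is $(-1)^{u}\sigma$-symmetric, with values
in $K(-u)$, where $u=w-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By construction $\psi q$ is $(-1)^{w-1}\sigma$-symmetric and $N$ is
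skew-adjoint. So (1) follows from \cite[Proposition A.6.8]{SZ}. Part (2) is
\cite[Lemma A.5.11]{SZ}.
\end{proof}

\subsection{Reduction to one projective direct image}

The next lemma is a variant of Jouanolou's device \cite{Jouanolou}. It gives up
smoothness of the morphism and needs no ample sheaf. Call $\pi\colon X'\to X$
\emph{acyclic} if $K\to\pi_*\pi^*K$ is an isomorphism for all $K$, and the same
holds after every base change. Acyclic morphisms are stable under composition
and base change, and $X\times\A^a\to X$ is acyclic.

\begin{lemma}\label{l.device}
For every $X$ there is an acyclic morphism $\pi\colon X'\to X$ with $X'$
affine.
\end{lemma}

\begin{proof}
By induction on the size of an affine open cover, we may write $X=U\cup V$,
where $U$ is affine and there is an acyclic $V'\to V$ with $V'$ affine. The
scheme $T=U\times_XV'$ is affine and acyclic over $U\cap V$. A closed immersion
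$T\to\A^a$ gives closed immersions of $T$ into $U\times\A^a$ and
$V'\times\A^a$. Glue these two schemes along $T$. The result $X'$ is affine of
finite type and maps to $X$. Its two closed pieces and their intersection are
acyclic over $U$, $V$ and $U\cap V$, respectively. Hence the direct image of
the Mayer--Vietoris triangle of $\pi^*K$ for this closed cover is the
Mayer--Vietoris triangle of $K$ for the open cover $\{U,V\}$. The argument
applies after any base change.
\end{proof}

\begin{definition}
A \emph{system} $\cA$ consists of classes $\cA(X)$ of perverse sheaves, stable
under isomorphisms, Tate twists, open restriction, exterior product with
$\Qlb[1]$ on $\A^1$, the functors $\psi_g$, and the functors $j_!$ and $j_*$
for $j$ the complement of an effective Cartier divisor. We write
$\langle\cA\rangle(X)$ for the class of complexes isomorphic to $h_*A[r]$, with
$h\colon Z\to X$ projective, $A\in\cA(Z)$ and $r\in\Z$.
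\end{definition}

\begin{prop}\label{p.normal}
For a system $\cA$, the classes $\langle\cA\rangle$ are stable under $f_*$,
$f_!$, $f^*$ and $f^!$, for every $f\colon X\to Y$.
\end{prop}

\begin{proof}
(1) \emph{Direct images for quasi-projective $f$.} Given $h_*A$, factor $fh$ as
$\bar hj$, with $\bar h$ projective and $j$ an open immersion. After blowing up
the boundary, $j$ is the complement of an effective Cartier divisor. Then
$f_*h_*A=\bar h_*j_*A$ and $f_!h_*A=\bar h_*j_!A$.

(2) \emph{Inverse images for a closed immersion $f$.} By proper base change and
(1), it suffices to treat $f^*A$ and $f^!A$ for $A\in\cA(Y)$. Let $t$ be the
parameter of the deformation of $Y$ to the normal cone $c\colon C\to X$. The
locus $t\neq0$ is $Y\times\Gm$, so $S=\psi_t(A\boxtimes\Qlb[1])$ belongs to
$\cA(C)$. It is the unipotent summand of the Verdier specialization of $A$.
That specialization is monodromic, and its restriction to the vertex is $f^*A$
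with trivial monodromy \cite[\S8]{Verdier}. So $S$ is monodromic and restricts
to $f^*A$ on the vertex. For a monodromic complex, $c_*$ agrees with
restriction to the vertex \cite[\S6]{Verdier}. The comparison morphisms are
defined over $k$, so $f^*A\simeq c_*S$. Dually, $f^!A\simeq c_!S$. As $c$ is
affine, (1) applies.

(3) \emph{All four functors for affine $X$.} Then $f$ is affine, so (1)
applies. Also $f$ is a closed immersion into some $Y\times\A^a$ followed by the
projection. The closed immersion is covered by (2), and the projection by base
change and the definition of a system.

(4) \emph{The general case.} With $\pi\colon X'\to X$ as in Lemma
\ref{l.device},
\[f^*K\simeq\pi_*(f\pi)^*K,\qquad f_*K\simeq(f\pi)_*\pi^*K.\]
Dually $f^!K\simeq\pi_!(f\pi)^!K$ and $f_!K\simeq(f\pi)_!\pi^!K$. Both $\pi$
and $f\pi$ are covered by (3).
\end{proof}

\begin{remark}\label{r.gen}
Over a finitely generated field, the classes $\cE_\sigma$ are generated from
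the pure members of $\cO_\sigma$ by shifts, twists, $\boxtimes$ and the four
functors of the proposition. Indeed, the dual of a generator is a twist of
itself, so the classes generated in this way are stable under $D$. They are
then stable under $K\otimes L=\Delta^*(K\boxtimes L)$ and
$\cHom(K,L)=\Delta^!(DK\boxtimes L)$. The same applies when the $\pH^n$ are
added.
\end{remark}

\section{Symmetry of weight filtrations in any characteristic}\label{s.3}

Let $k$ be finitely generated. We compute the weight-graded pieces of $\psi$,
$j_!$ and $j_*$ up to isomorphism, and deduce Theorem \ref{t.3}.

\subsection{Graded pieces of nearby cycles and extensions}

Keep the notation $g,j,i$ of Subsection \ref{ss.pair}. We list the properties
of mixed perverse sheaves that we need, since the argument will be used again
in another category.
\begin{enumerate}
\item[(W1)] The objects of weights $\le w$ form a Serre subcategory, as do
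those of weights $>w$, and only $0$ lies in both. Hence a weight filtration is
unique if it exists, it passes to subquotients, and $\gr^W_w$ is exact on
objects having one.
\item[(W2)] The functor $j_{!*}$ preserves pure objects of weight $w$, and pure
objects decompose by supports.
\item[(W3)] If $M$ has a weight filtration, the monodromy filtration of $N$ on
$\psi M$ relative to $L_c=\psi W_{c+1}M$ exists and is a weight filtration.
\end{enumerate}
For (W1) and (W2), see \cite[\S3]{Huber} and (S1). Property (W3) is
\cite[Theorem 6.2.2]{Morel}, which rests on theorems of Deligne and Gabber. We
abbreviate $\gr^W_w$ to $\gr_w$.

\begin{prop}\label{p.gr}
Let $M$ be an object on $U$ with a weight filtration. Then $j_!M$ and $j_*M$
have weight filtrations. For $w\in\Z$, put $M'=W_{w-1}M$ and $M''=M/W_wM$.
There are isomorphisms
\begin{enumerate}
\item $\gr_w\psi M\simeq\bigoplus_a\gr_w\psi\,\gr_aM$;
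\item $\gr_wj_!M\simeq j_{!*}\gr_wM\oplus i_*B$, where
$B\oplus(\gr_{w-2}\psi M'')(-1)\simeq\gr_w\psi M''$;
\item $\gr_wj_*M\simeq j_{!*}\gr_wM\oplus i_*C$, where
$C\oplus\gr_w\psi M'\simeq(\gr_{w-2}\psi M')(-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from (W3) and Lemma \ref{l.split}\,(1).

Write $\kappa(M)=\Ker(j_!M\to j_*M)=i_*\Ker N$. If $M$ is pure of weight $a$,
then by (W3) $\Ker N$ has weights $\le a-1$ and $\Coker N$ has weights
$\ge a+1$. By \eqref{e.four}, (W2) and exactness, it follows in general that
$j_!W_wM$ has weights $\le w$ and $j_*M''$ has weights $>w$. Define
\begin{equation}\label{e.W}
W_wj_!M=\text{the inverse image in $j_!M$ of }W_w\kappa(M'')\subseteq j_!M''.
\end{equation}
This subobject has weights $\le w$. The quotient by it is an extension of a
subobject of $j_*M''$ by $\kappa(M'')/W_w\kappa(M'')$, so it has weights $>w$.
Thus \eqref{e.W} is a weight filtration.

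The kernel of the surjection $j_!W_wM\to j_{!*}\gr_wM$ has weights $<w$.
Applying $\gr_w$ to $0\to j_!W_wM\to j_!M\to j_!M''\to0$ therefore gives
\[0\to j_{!*}\gr_wM\to\gr_wj_!M\to\gr_w\kappa(M'')\to0,\]
which splits by the decomposition by supports. The last term is $i_*B$, where
\[B=\Ker\bigl(N\colon\gr_w\psi M''\to(\gr_{w-2}\psi M'')(-1)\bigr).\]
Since $\gr^L_c\psi M''=0$ for $c<w$, this morphism is a split epimorphism by
Lemma \ref{l.split}\,(2). This proves (2).

For (3), reverse the arrows. Now $W_{w-1}j_*M$ is the inverse image in $j_*M'$
of $W_{w-1}\Coker(j_!M'\to j_*M')$, and $C$ is the cokernel of
$N\colon\gr_w\psi M'\to(\gr_{w-2}\psi M')(-1)$. This is a split monomorphism
because $\gr^L_c\psi M'=0$ for $c>w-2$.
\end{proof}

\subsection{Proof of Theorem \ref{t.3}}

The classes $\cO_\sigma$ are stable under twists, open restriction and
$\boxtimes$ by (S4). If $A\in\cO_\sigma$ is pure, each $\gr_w\psi A$ is a
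direct sum of twists of primitive parts, so it is of type $(w,\sigma)$ by Lemma
\ref{l.sign}. By Proposition \ref{p.gr}\,(1), $\psi$ preserves $\cO_\sigma$.

Membership in $\cO_\sigma$ is Zariski local by (W1) and (S3). So for $j_!$ and
$j_*$ we may assume that the divisor is principal. If $M\in\cO_\sigma$, then
$M'$ and $M''$, and hence $\psi M'$ and $\psi M''$, are in $\cO_\sigma$. By
(S2), the sheaves $B$ and $C$ of Proposition \ref{p.gr} are of type
$(w,\sigma)$. Hence $j_!M$ and $j_*M$ are in $\cO_\sigma$.

Thus $\cO_\sigma$ is a system. By the K\"unneth formula, the classes
$\langle\cO_\sigma\rangle$ are stable under $\boxtimes$. Proposition
\ref{p.normal} and Remark \ref{r.gen} give
$\cE_\sigma\subseteq\langle\cO_\sigma\rangle$. \qed

\begin{remark}
For $K=h_*A[r]$ as in the theorem, the class of $K$ is a signed sum of the
classes of the sheaves $\pH^nh_*\gr_aA$. These are pure of weight $a+n$, and of
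type $(a+n,\sigma)$ by hard Lefschetz and Lemma \ref{l.sign}. This recovers the
virtual theorem.

On the other hand, $\cO_\sigma$ is not stable under the functors $\pH^nf_*$.
Let $E$ be an elliptic curve with complex multiplication over $k$, so that
$V=\rH^1(E_{\bar k},\Qlb)$ is a sum of two characters $\chi_1,\chi_2$. The
sheaf $\cG=(\chi_1\otimes\cI^{-1,1})\oplus\chi_2\oplus\chi_2(-1)$ on $\Gm$ has
graded pieces $V$ and $V(-1)$, so $\cG[1]\in\cO_1(\Gm)$. But
$\gr_3\rH^0(\mathbb{G}_{m,\bar k},\cG)=\chi_2(-1)$ has dimension one. To prove
Theorem \ref{t.2} we must therefore restrict the extensions between graded
pieces.
\end{remark}

\section{Symmetry in each degree in characteristic zero}\label{s.4}

Subsection \ref{ss.tw} states what we quote from twistor theory. In Subsection
\ref{ss.pol} we use it to define a class of self-dual objects stable under
subquotients. Theorem \ref{t.2} is proved in Subsection \ref{ss.main}.

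\subsection{Twistor modules}\label{ss.tw}

For $X$ smooth over $\C$, let $\MT(X)$ be the category of algebraic mixed
twistor $D$-modules \cite{M3} whose weight-graded pieces are regular and purely
imaginary. For singular $X$ it is defined by local embeddings and Kashiwara's
equivalence, as for mixed Hodge modules. An object $\cT$ is a filtered triple
$(\cM',\cM'',C)$, where $\cM'$ and $\cM''$ are modules depending on a parameter
$\lambda\in\C$. We define two covariant functors to perverse sheaves of complex
vector spaces on $X(\C)$:
\[P\cT=\DR(\cM''|_{\lambda=1}),\qquad
Q\cT=\overline{\DR(\cM''|_{\lambda=-1})}.\]
The bar is complex conjugation of the coefficients.

A polarization of a pure object identifies $\cM'$ with $\cM''$. For
$|\lambda|=1$, $C$ pairs the fibre at $\lambda$ with the conjugate of the fibre
at $-\lambda$. So a polarization gives a pairing $P\cT\otimes Q\cT\to K_X$.
Generically on its support, $\cT$ is a harmonic bundle, the two fibres are the
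flat connections $\nabla^u\pm(\theta+\theta^\dagger)$, and the pairing is the
harmonic metric, up to a constant depending only on the weight and on
dimensions.

Call a pure object \emph{equidimensional} if the supports of its simple
summands all have the same dimension. A pure object is canonically a sum of
equidimensional parts, one for each dimension. For equidimensional $\cT$, call
a pairing $P\cT\otimes Q\cT\to K_X$ \emph{definite} if it is a nonzero complex
multiple of the pairing given by a polarization. This notion is insensitive to
the sign conventions of the theory.

We say that a functor on perverse sheaves \emph{lifts} if there is a functor on
$\MT$ which induces it under both $P$ and $Q$. A natural transformation lifts
if it is induced in the same way, up to fixed nonzero constants.

\begin{theorem}[Sabbah, Mochizuki]\label{t.tw}\leavevmode
\begin{enumerate}
\item The categories $\MT(X)$ are abelian and glue in the Zariski topology.
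The functors $P$ and $Q$ are exact and faithful. Objects have finite functorial
weight filtrations, and $\gr^W$ is exact. Tate twists, open restriction and
$\boxtimes$ lift, with the usual effect on weight filtrations.

\item Pure objects are semisimple. The functors $P$ and $Q$ send a simple
object to simple perverse sheaves with the same support. Every simple perverse
sheaf is $P\cT$ for a simple $\cT$ of any prescribed weight. For $V\subseteq X$
open, restriction is an equivalence from pure objects with no summand supported
on $X-V$ to pure objects on $V$.

\item Every equidimensional pure object has a definite pairing, and definite
pairings are perfect. Definiteness can be tested on any open subset meeting the
supports of all simple summands, and it is preserved by $\boxtimes$. If $b$ is
definite on $\cT$ and $\cT'\subseteq\cT$, there is a decomposition
$\cT=\cT'\oplus\cT''$ for which $b$ is the direct sum of definite pairings on
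$\cT'$ and $\cT''$.

\item The functors $j_!$ and $j_*$ for complements of effective Cartier
divisors, the functors $\psi_g$, the morphism $N$ and the sequence
\eqref{e.four} lift. Properties (W2) and (W3) hold in $\MT$. The monodromy
pairings of a definite pairing are definite on the equidimensional parts of the
primitive parts.

\item For projective $h$, the functors $\pH^nh_*$ and cup product with $\eta$
lift. If $\cT$ is pure of weight $w$, then $\pH^nh_*\cT$ is pure of weight
$w+n$ and hard Lefschetz holds. The Lefschetz pairings of a definite pairing
are definite on the equidimensional parts of the primitive parts.
\end{enumerate}
\end{theorem}

For the mixed theory, see \cite[Chapters 7, 11, 14]{M3}. Orthogonal
decompositions and the direct image theorem are in
\cite[\S4.2, \S6.1]{Sabbah}. The correspondence with harmonic bundles and
semisimple perverse sheaves is proved in \cite{M1}; see also
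\cite[Chapter 19]{M2}. These sources work with triples, and we indicate how the
statements pass to $P$ and $Q$.

First, the KMS spectrum of a purely imaginary object lies in
$\R\times\sqrt{-1}\,\R$. On this set the eigenvalue map
$(a,\alpha)\mapsto\alpha-a\lambda-\bar\alpha\lambda^2$ equals $2\alpha\mp a$ at
$\lambda=\pm1$, so it is injective. Thus both values of $\lambda$ are generic,
and specialization at them commutes with $j_!$ and $j_*$.

Second, nearby cycles of triples and their Hermitian dualities are constructed
in \cite[Chapter 4]{M3} by Beilinson's method, and are compared in
\cite[\S4.3]{M3} with those used to define polarizations. A pairing between
extensions by zero is determined by its restriction to $U$. So under $P$ and
$Q$ one gets the pairing of Subsection \ref{ss.pair}, up to the choice of an
invariant perfect pairing on the sheaves $\cI^{a,b}$. That choice is a unit of
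$\C[[s]]$, which acts on graded pieces by a constant.

Third, the de Rham functor takes the direct image of a sesquilinear pairing to
the topological direct image of pairings \cite[Chapter 12]{M3}.

\subsection{Polarizable objects}\label{ss.pol}

Let $k$ be any subfield of $\C$, and fix an isomorphism $\Qlb\simeq\C$. Let $e$
be the comparison functor from complexes on $X$ to complexes on $X(\C)$. It
commutes with the six operations and is exact and faithful on perverse sheaves.
A perverse sheaf $A$ is geometrically semisimple if and only if $eA$ is
semisimple \cite[6.1.2]{BBD}.

Let $\cB(X)$ be the category of quadruples
\[M=(A,\cT,\alpha,\beta),\qquad A\in\Perv(X),\quad\cT\in\MT(X_\C),\quad
\alpha\colon eA\simto P\cT,\quad\beta\colon eA\simto Q\cT.\]
A morphism is a pair of morphisms compatible with both $\alpha$ and $\beta$.
This category is abelian, and $M\mapsto A$ and $M\mapsto\cT$ are exact and
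faithful. The \emph{weights} of $M$ are by definition those of $\cT$. So $M$
has a weight filtration exactly when each $W_w\cT$ comes from a subobject of
$M$.

The functors which lift act on $\cB$. Multiplying $\alpha$ and $\beta$ by
nonzero constants changes neither the subobjects of $M$ nor the notions defined
below. We tacitly rescale in this way, so that $N$, $\eta$ and the maps in
\eqref{e.four} become morphisms of $\cB$.

Properties (W1)--(W3) hold in $\cB$. The first is clear. If $M$ is pure, then
$A$ is geometrically semisimple, and the decomposition of $A$ by supports
matches that of $\cT$ under both $\alpha$ and $\beta$. This gives (W2).
Property (W3) follows from Lemma \ref{l.rel} applied to $M\mapsto\cT$.
Consequently Proposition \ref{p.gr} and formula \eqref{e.W} hold in $\cB$.

\begin{definition}
Let $M\in\cB(X)$ be pure of weight $w$, with $\cT$ equidimensional. A
\emph{$\sigma$-polarization} of $M$ is a $(-1)^w\sigma$-symmetric pairing
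$q\colon A\otimes A\to K_X(-w)$, defined over $k$, such that
$eq=b\circ(\alpha\otimes\beta)$ for a definite pairing $b$.

A pure object is \emph{$\sigma$-polarizable} if it is a finite direct sum of
objects having $\sigma$-polarizations. We write $\cM_\sigma(X)$ for the class of
objects of $\cB(X)$ with a weight filtration whose graded pieces are
$\sigma$-polarizable.
\end{definition}

\begin{lemma}\label{l.pol}\leavevmode
\begin{enumerate}
\item A perverse sheaf is of type $(w,\sigma)$ if and only if it underlies a
$\sigma$-polarizable object of weight $w$.
\item Subquotients in $\cB(X)$ of $\sigma$-polarizable objects are
$\sigma$-polarizable.
\item For pure objects, $\sigma$-polarizability is preserved by middle
extension and is Zariski local.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Definite pairings are perfect, which gives one direction. Conversely, let
$A$ be of type $(w,\sigma)$, with pairing $q$. Its decomposition by supports is
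orthogonal, so we may assume that there is only one support. Choose $\cT$ pure
of weight $w$, an isomorphism $\alpha\colon eA\simto P\cT$, and a definite
pairing $b$. Since $eq$ and $b$ are perfect, there is a unique isomorphism
$\beta$ with $eq=b\circ(\alpha\otimes\beta)$.

(2) Let $q$ be a $\sigma$-polarization of $M$, and let $M'\subseteq M$ have
components $A'$ and $\cT'$. Take $\cT=\cT'\oplus\cT''$ as in Theorem
\ref{t.tw}\,(3). Then $P\cT''$ is the left orthogonal of $Q\cT'=\beta(eA')$, and
$Q\cT''$ is the right orthogonal of $P\cT'=\alpha(eA')$. As $q$ is symmetric up
to sign, the left and right orthogonals of $A'$ are the same perverse subsheaf
$A''$. Hence $\alpha(eA'')=P\cT''$ and $\beta(eA'')=Q\cT''$. So $(A'',\cT'')$ is
a complement of $M'$ in $\cB(X)$, and $q$ polarizes both summands.

It follows that a $\sigma$-polarizable object is a finite sum of simple objects
with $\sigma$-polarizations. Each subquotient is isomorphic to the sum of some
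of them.

(3) Middle extension from an open subset is fully faithful on each component of
a pure object. It is bijective on pairings and respects symmetry and
definiteness. So it preserves $\sigma$-polarizability. Now let $M$ be pure and
locally $\sigma$-polarizable, and let $M_Z$ be its summand with support $Z$.
Choose an open $V$ meeting $Z$ on which $M$ is $\sigma$-polarizable. Then
$M_Z|_V$ is $\sigma$-polarizable by (2), and $M_Z$ is its middle extension.
\end{proof}

\subsection{Proof of the main result}\label{ss.main}

\begin{prop}\label{p.stable}
Over any subfield $k$ of $\C$, the classes $\cM_\sigma$ are stable under twists,
open restriction, $\boxtimes$ (signs multiplying), $\psi_g$, the functors $j_!$
and $j_*$ for complements of effective Cartier divisors, and $\pH^nh_*$ for
projective $h$. In the last case,
\begin{equation}\label{e.Wh}
W_{a+n}\pH^nh_*M=\Img(\pH^nh_*W_aM\to\pH^nh_*M).
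\end{equation}
\end{prop}

\begin{proof}
The first three operations are covered by Theorem \ref{t.tw}\,(1), (3) and
(S4).

Let $M$ have a $\sigma$-polarization. By hard Lefschetz, $\pH^nh_*M$ is a
direct sum in $\cB$ of twists of primitive parts. The Lefschetz pairings are
defined over $k$. By Lemma \ref{l.sign} and Theorem \ref{t.tw}\,(5), they are
$\sigma$-polarizations of the equidimensional parts of the primitive parts. So
$\pH^nh_*$ preserves $\sigma$-polarizable objects.

For general $M\in\cM_\sigma$, the right side of \eqref{e.Wh} defines a
filtration in $\cB$. The sequence
\[\pH^nh_*W_{a-1}M\to\pH^nh_*W_aM\to\pH^nh_*\gr_aM\]
is exact, because it is exact on underlying perverse sheaves. So the graded
piece of index $a+n$ of this filtration is a subquotient of $\pH^nh_*\gr_aM$. It
is therefore pure of weight $a+n$, and $\sigma$-polarizable by Lemma
\ref{l.pol}\,(2).

If $M$ has a $\sigma$-polarization, each $\gr_w\psi M$ is likewise a sum of
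twists of primitive parts. It is $\sigma$-polarizable by Lemma \ref{l.sign} and
Theorem \ref{t.tw}\,(4). By Proposition \ref{p.gr}\,(1), $\psi$ preserves
$\cM_\sigma$.

Finally, membership in $\cM_\sigma$ is Zariski local by (W1) and Lemma
\ref{l.pol}\,(3). So for $j_!$ and $j_*$ we may assume that the divisor is
principal. The objects $B$ and $C$ of Proposition \ref{p.gr} are summands of
$\sigma$-polarizable objects, and we conclude by Lemma \ref{l.pol}\,(2), (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.2}]
Embed the finitely generated field $k$ in $\C$. Let $\cA_\sigma(X)$ be the class
of horizontal perverse sheaves $A$ underlying some $M\in\cM_\sigma(X)$ whose
weight filtration induces a weight filtration of $A$ in the $\ell$-adic sense.
By Lemma \ref{l.pol}\,(1), $\cA_\sigma$ is contained in $\cO_\sigma$ and
contains its pure members.

The operations of Proposition \ref{p.stable} preserve the agreement of the two
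filtrations. This is clear for twists, restriction and $\boxtimes$. For $\psi$,
both are the relative monodromy filtration. For $j_!$ and $j_*$, both are given
by \eqref{e.W} and its dual. For $\pH^nh_*$, both are given by \eqref{e.Wh},
since $\pH^nh_*\gr_aA$ is pure of weight $a+n$ by \cite{WeilII,Huber}.

So $\cA_\sigma$ is a system, stable under $\boxtimes$ and under $\pH^nh_*$ for
projective $h$. The last property says that $\pH^nK\in\cA_\sigma$ for every
$K\in\langle\cA_\sigma\rangle$. By Proposition \ref{p.normal}, the K\"unneth
formula and Remark \ref{r.gen}, $\langle\cA_\sigma\rangle$ contains
$\cE_\sigma$, also when the $\pH^n$ are added to the operations.
\end{proof}

In case (a) of Theorem \ref{t.1}, let $d=\dim X$. The middle extension of
$\cF[d]$ is pure of weight $v+d$ and of type $(v+d,1)$, since the shift changes
the symmetry by $(-1)^d$. The assertion is Theorem \ref{t.2} for its two direct
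images to $\mathrm{Spec}(k)$.

\section{Variant: Tame sheaves in positive characteristic}\label{s.5}

Proposition \ref{p.stable} does not use $\ell$-adic weights. We apply it to a
lift of $\cF$, and then check that the resulting filtration specializes to the
weight filtration.

\begin{proof}[Proof of Theorem \ref{t.1}, case (b)]
Let $R$, $\bar\cX$ and $\cD$ be as in the introduction, let
$j\colon\cX=\bar\cX-\cD\to\bar\cX$ be the inclusion, and let $d=\dim X$. As $k$
is countable, the fraction field $F$ of $R$ embeds in $\C$.

Restriction is an equivalence between tame covers of $\cX$ and tame covers of
$X$, and the specialization map on geometric tame fundamental groups is
surjective (\cite[XIII, \S2]{SGA1}, \cite[Appendix A]{LO}). So $\cF$ and its
pairing extend to a tame lisse sheaf $\tilde\cF$ on $\cX$. Since $\cF$ is
geometrically semisimple, so is $\tilde\cF_F$. Put $A=\tilde\cF[d]$ and
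$a=v+d$. Then $A_F$ is of type $(a,1)$, and by Lemma \ref{l.pol}\,(1) it
underlies a $1$-polarizable object $M$ of weight $a$.

By Proposition \ref{p.stable}, $j_!M\in\cM_1(\bar\cX_F)$. Let $W$ be the induced
filtration of $j_!A_F$, and filter $V=\rH^n(\bar\cX_{\bar F},j_!A_F)$ by
\eqref{e.Wh}. By the same proposition, $\gr_wV$ has a
$\Gal(\bar F/F)$-equivariant $(-1)^w$-symmetric perfect pairing with values in
$\Qlb(-w)$.

Let $\Psi$ be the nearby cycle functor of $\bar\cX$ over $R$, which is exact on
perverse sheaves. We claim that
\begin{equation}\label{e.sp}
\Psi(W_mj_!A_F)=W_mj_!A_k\qquad\text{for all }m,
\end{equation}
compatibly with the Galois actions, where the right side is the $\ell$-adic
weight filtration. We may work on an open subset of $\bar\cX$ where $\cD$ has an
equation $g$. Formula \eqref{e.W} holds on both fibres. It says that $W_m$ is
the whole sheaf for $m\ge a$. For $m<a$, it is the intersection of $\Ker N$ with
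the $m$-th step of the monodromy filtration of $\psi_g$ centred at $a-1$.

If $\cG$ is lisse and tame along $\cD$, then by Abhyankar's lemma $j_!\cG$ and
$j_*\cG$ are locally acyclic over $R$ and their formation commutes with base
change \cite[Th.\ finitude, Appendice]{SGA4h}. Thus $\Psi j_!\cG_F=j_!\cG_k$ and
$\Psi j_*\cG_F=j_*\cG_k$, functorially in $\cG$. Apply this to the tame sheaves
$\tilde\cF\otimes g^*\cI^{1-b,1}$. By \eqref{e.psi} and exactness,
$\Psi\psi_gA_F=\psi_gA_k$, compatibly with $N$ and with the inclusion of
$i_*\Ker N$ in $j_!A$. An exact functor preserves monodromy filtrations, so
\eqref{e.sp} follows.

By proper base change, $V=\rH^{n+d}_c(X_{\bar k},\cF)$, with $\Gal(\bar F/F)$
acting through its quotient $\Gal(\bar k/k)$. By \eqref{e.sp}, $\gr_wV$ is a
subquotient of $\rH^n(\bar\cX_{\bar k},\gr_{w-n}j_!A_k)$, which is pure of weight
$w$. So our filtration of $V$ is the weight filtration. This proves the theorem
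with compact supports. The other case follows by Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.large}]
Tameness does not depend on the normal crossing compactification \cite{KS}. So
it suffices to show that the fibres over finite fields of large characteristic
are liftable. By Noetherian induction we may assume that $S$ is integral and
replace it by a dense open subscheme. If its function field has positive
characteristic, we exclude that one prime. Otherwise, by resolution of
singularities on the generic fibre, we may assume that $S$ is smooth over $\Z$
and that $Y$ is the complement of a relative strict normal crossing divisor in a
smooth projective $S$-scheme. Every $\F_q$-point of $S$ then lifts to the ring
of Witt vectors of $\F_q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.total}]
By \cite[Theorem 1.8]{SZ}, $f_*\Qlb\simeq\bigoplus_i\mathrm{R}^if_*\Qlb[-i]$ over
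$k$, and the lisse sheaf $\mathrm{R}^if_*\Qlb$, pure of weight $i$, has a
$(-1)^i$-symmetric perfect pairing with values in $\Qlb(-i)$. Apply Theorem
\ref{t.1} to each summand.
\end{proof}

\appendix
\section{Appendix. Relative monodromy filtrations}

Let $V$ be an object of an abelian category with an autoequivalence $(1)$. Let
$L$ be a finite increasing filtration of $V$, and let $N\colon V\to V(-1)$ be
nilpotent and preserve $L$. We omit twists from the notation. A \emph{relative
monodromy filtration} is a finite filtration $W$ with $NW_a\subseteq W_{a-2}$
which induces on each $\gr^L_cV$ the monodromy filtration centred at $c$. It is
unique if it exists \cite[1.6.13]{WeilII}.

\begin{slemma}\label{l.rel}
Let $\Phi$ be an exact faithful functor commuting with twists. If $\Phi V$ has a
relative monodromy filtration, then so does $V$, and $\Phi$ carries one to the
other.
\end{slemma}

\begin{proof}
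Suppose that $L_cV=V$, and let $W'$ be the relative monodromy filtration of
$L_{c-1}V$. The proof of \cite[1.6.13]{WeilII} determines $W$ by descending
induction on $m$:
\[W_{c+m}=(N^{m+1})^{-1}W_{c-m-2}\quad(m\ge0),\qquad
W_{c-m}=W'_{c-m}+N^mW_{c+m}\quad(m>0).\]
So each step of the filtration of $\Phi V$ is obtained from $\Phi L$ by finitely
many sums, intersections, images and inverse images. The same expressions define
subobjects of $V$. They have the required properties because $\Phi$ reflects
inclusions and isomorphisms.
\end{proof}

The first part of the next lemma is the canonical splitting of
\cite[\S3.2]{Kashiwara}. We give the proof, as it is important here that no
semisimplicity is used.

\begin{slemma}\label{l.split}
Suppose that $W$ exists, and put $G_a=\gr^W_aV$.
\begin{enumerate}
\item The filtration $L$ of each $G_a$ splits.
\item The morphism $N\colon G_a\to G_{a-2}$ is a split epimorphism if
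$\gr^L_cV=0$ for all $c<a-1$. It is a split monomorphism if $\gr^L_cV=0$ for all
$c>a-1$.
\end{enumerate}
\end{slemma}

\begin{proof}
(1) For $m\ge0$, let $\Pi_{c,m}$ be the kernel of $N^{m+1}$ on $\gr^L_cG_{c+m}$.
Let $\tilde\Pi_{c,m}\subseteq L_cG_{c+m}$ be the subobject defined by the
conditions
\[N^{m+t}x\in L_{c-t-1}G\qquad(t\ge1).\]
We claim that $\tilde\Pi_{c,m}\to\Pi_{c,m}$ is an isomorphism. We may check this
on elements, after an exact embedding in a category of modules. Fix
$\bar x\in\Pi_{c,m}$. Suppose that its lifts satisfying the conditions of index
$<t$ form a torsor under $L_{c-t}G_{c+m}$, as is the case for $t=1$. Such a lift
$x$ satisfies $N^{m+t}x\in L_{c-t}G$, and
\[N^{m+t}\colon\gr^L_{c-t}G_{c+m}\to\gr^L_{c-t}G_{c-m-2t}\]
is an isomorphism. So the lifts which also satisfy the condition of index $t$
form a torsor under $L_{c-t-1}G_{c+m}$. As $L$ is finite, the claim follows. By
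the Lefschetz decomposition of $\gr^L_cG$, the subobjects $N^r\tilde\Pi_{c,m}$
for $0\le r\le m$ give a section of $L_cG\to\gr^L_cG$.

(2) With respect to the splitting, $N$ is triangular. Its diagonal terms
$\gr^L_cG_a\to\gr^L_cG_{a-2}$ have sections for $c\ge a-1$, by the Lefschetz
decomposition. If $\tau$ is the direct sum of these sections, then $N\tau$ is
triangular with identity diagonal, hence invertible. The second assertion is
dual.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Beilinson} A. Beilinson, \emph{How to glue perverse sheaves}, in
Lecture Notes in Math. 1289, Springer, 1987, 42--51.
\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers},
Ast\'erisque 100 (1982).
\bibitem{HodgeIII} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math.
IH\'ES 44 (1974), 5--77.
\bibitem{SGA4h} P. Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture
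Notes in Math. 569, Springer, 1977.
\bibitem{WeilII} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math.
IH\'ES 52 (1980), 137--252.
\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental} (SGA 1), Lecture Notes in Math. 224, Springer, 1971.
\bibitem{Huber} A. Huber, \emph{Mixed perverse sheaves for schemes over number
fields}, Compositio Math. 108 (1997), 107--121.
\bibitem{IM} F. Ivorra, S. Morel, \emph{The four operations on perverse
motives}, J. Eur. Math. Soc. 26 (2024).
\bibitem{Jannsen} U. Jannsen, \emph{Mixed motives and algebraic $K$-theory},
Lecture Notes in Math. 1400, Springer, 1990.
\bibitem{Jouanolou} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris
en $K$-th\'eorie alg\'ebrique}, in Lecture Notes in Math. 341, Springer, 1973,
293--316.
\bibitem{Kashiwara} M. Kashiwara, \emph{A study of variation of mixed Hodge
structure}, Publ. RIMS 22 (1986), 991--1024.
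\bibitem{KS} M. Kerz, A. Schmidt, \emph{On different notions of tameness in
arithmetic geometry}, Math. Ann. 346 (2010), 641--668.
\bibitem{LO} M. Lieblich, M. Olsson, \emph{Generators and relations for the
\'etale fundamental group}, Pure Appl. Math. Q. 6 (2010), 209--243.
\bibitem{M1} T. Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles
and an application to pure twistor $D$-modules I, II}, Mem. Amer. Math. Soc. 185
(2007).
\bibitem{M2} T. Mochizuki, \emph{Wild harmonic bundles and wild pure twistor
$D$-modules}, Ast\'erisque 340 (2011).
\bibitem{M3} T. Mochizuki, \emph{Mixed twistor $D$-modules}, Lecture Notes in
Math. 2125, Springer, 2015.
\bibitem{Morel} S. Morel, \emph{Mixed $\ell$-adic complexes for schemes over
number fields}, arXiv:1806.03096.
\bibitem{Sabbah} C. Sabbah, \emph{Polarizable twistor $D$-modules},
Ast\'erisque 300 (2005).
\bibitem{Saito} M. Saito, \emph{On the formalism of mixed sheaves},
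arXiv:math/0611597.
\bibitem{Simpson} C. Simpson, \emph{Mixed twistor structures},
arXiv:alg-geom/9705006.
\bibitem{Suh} J. Suh, \emph{Symmetry and parity in Frobenius action on
cohomology}, Compositio Math. 148 (2012), 295--303.
\bibitem{SZ} S. Sun, W. Zheng, \emph{Parity and symmetry in intersection and
ordinary cohomology}, Algebra Number Theory 10 (2016), 235--307;
arXiv:1402.1292.
\bibitem{Verdier} J.-L. Verdier, \emph{Sp\'ecialisation de faisceaux et
monodromie mod\'er\'ee}, Ast\'erisque 101--102 (1983), 332--364.
\bibitem{WY} C. Wei, R. Yang, \emph{Cohomology of semisimple local systems and
the Decomposition theorem}, arXiv:2109.11578.
\end{thebibliography}
\end{document}
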